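\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{exa}{Example}
\newtheorem{question}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{On the cactus rank with respect to an arbitrary variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\subset\PP^{N-1}$ be a nondegenerate variety whose general osculating space of
order $d$ is the whole space, for instance the image of a polynomial map of degree $d$.
We prove that every point has $X$-cactus rank at most $2^{d/2}N^{1/2+o(1)}$, whatever
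the dimension of $X$. This is a barrier for all linear rank methods. More precisely, up
to subpolynomial factors the generic cactus rank lies between the
Bernardi--Ranestad numbers of two Veronese varieties, one with the order of $X$ and one
with the dimension of $X$. For a general tensor in $(\CC^m)^{\otimes k}$, with $k$ and
then $m$ tending to infinity, the cactus rank is $((2+o(1))m)^{k/2}$.
\end{abstract}

\section*{Introduction}

Let $W$ be a complex vector space of dimension $N$, and let $X\subset\PP(W)$ be an
irreducible nondegenerate variety of dimension $n\geq1$. The \emph{rank} of $F\in W$ is
the least number of points of $X$ whose span contains $F$, and the \emph{border rank} is
the least $r$ for which $F$ is a limit of vectors of rank at most $r$. If finite
subschemes of the smooth locus of $X$ are allowed in place of sets of points, one
obtains the \emph{cactus rank} $cr_X(F)$. For forms this notion goes back to Iarrobino
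and Kanev \cite{IK}, and it is named after the cactus varieties of \cite{BB}.

A general $F$ has border rank at least $N/(n+1)$. Bernardi and Ranestad \cite{BR}
discovered that on Veronese varieties the cactus rank may be far smaller: a form of
degree $d$ in $n+1$ variables has cactus rank at most
\[
\binom{n+\lfloor d/2\rfloor}{n}+\binom{n+\lfloor (d-1)/2\rfloor}{n}.
\]
Their bound has become important because a matrix of linear forms never gives a lower
bound for the border rank that exceeds the cactus rank \cite{G1,Bu}. This \emph{cactus
barrier} exists for every $X$. Its height, however, has been estimated for special
varieties only, and the generic cactus rank is rarely known, cf.\ \cite[Section 1.3]{Bu}.

Our main result, Theorem~\ref{upper}, says that the bound of Bernardi and Ranestad holds
for every variety, once the dimension is replaced by the right invariant. Suppose that
the osculating space of order $d$ at a general point of $X$ is all of $\PP(W)$. Then for
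every $F\in W$, every $\eps>0$ and every integer $t$,
\[
N\leq\binom{t+d}{d}\quad\Longrightarrow\quad
cr_X(F)\leq C_\eps\binom{t+\lceil d/2\rceil}{t}^{1+\eps},
\]
where $C_\eps$ depends on $\eps$ alone. So among all varieties with a given even order
and a given span, the Veronese varieties have essentially the largest cactus rank. The
theorem also gives
\[
cr_X(F)\leq C_\eps\,2^{d/2}N^{1/2+\eps}.
\]
Theorem~\ref{lower} is a complementary lower bound in terms of $n$ and $N$. Together they
show that the generic cactus rank is $N^{1/2+o(1)}$ in any sequence of varieties for
which $d$ and $\log n$ are $o(\log N)$. The generic border rank is then $N^{1-o(1)}$.

In Section~\ref{tensors} we deduce a square root barrier for linear rank methods with
respect to any variety that has a parametrisation of low degree. We also obtain an
analogue in all degrees of the bound of Barvinok and Pataki for systems of linear
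equations, and we find the growth of the cactus rank of tensors with many factors. The
results concern exponents. They do not give exact values, such as the one conjectured
for cubics in \cite{BR}.

The closest earlier upper bounds are those for Segre--Veronese varieties in \cite{G2} and
\cite{BBG}, and the barriers for rank methods in \cite{EGOW} and \cite{GMOW}. Like the
bound of \cite{BR}, they count monomials of about half the degree in the parameters of
$X$. Such a count is of the order $n^{\lfloor d/2\rfloor}$, which may be much larger than
$\sqrt N$ and even than $N$. We keep the idea of \cite{BR} of a scheme supported at one
point. The new step is to choose its dual generator within a generic initial space of
only $N$ monomials, and to estimate its length from the size of that space. For the lower
bound we count Gorenstein schemes, as was done in \cite{I}, \cite{IK} and \cite{BJMR}.
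Linear rank methods may stop before the cactus barrier \cite{L}, while nonlinear ones may
distinguish secant from cactus varieties \cite{DM}.

\section{Local apolar subschemes}\label{local}

Let $X_0$ be the smooth locus of $X$. We regard $L=W^*$ as a space of sections of
$\mathcal O_X(1)$, and $F\in W$ as a linear functional on $L$. A finite subscheme
$\Gamma\subset X_0$ is \emph{apolar} to $F$ if $F$ kills every section in $L$ that
vanishes on $\Gamma$, that is, if $F$ lies in the span $\langle\Gamma\rangle$. Thus
$cr_X(F)$ is the least length of an apolar subscheme.

\begin{defn}
The variety $X$ has \emph{order at most $d$} if there is a point $p\in X_0$ at which no
nonzero section in $L$ vanishes to order greater than $d$.
\end{defn}

The condition on $p$ is open, and it means that the $d$-th osculating space at $p$ is
$\PP(W)$. It is satisfied if $X$ is the closure of the projectivised image of a
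polynomial map $\CC^M\to W$ of degree at most $d$, for any $M$. Indeed, a nonzero section
pulls back to a nonzero polynomial of degree at most $d$, and such a polynomial has no
zero of order greater than $d$.

Put $R=\CC[[y_1,\dots,y_n]]$, with maximal ideal $\mm$. Local coordinates at $p\in X_0$
and a trivialisation of $\mathcal O_X(1)$ identify $L$ with a subspace of $R$. Let $f$ be
a linear functional on $R$ that vanishes on a power of $\mm$. Equivalently, $f$ is a
polynomial in dual variables, on which $R$ acts by contraction. Its annihilator
\[
f^\perp=\{g\in R\mid f(gh)=0\text{ for all }h\in R\}
\]
defines a local Gorenstein scheme $\Gamma(f)\subset X_0$ supported at $p$. This scheme is
apolar to $f|_L$. Its length is the rank of the Hankel matrix
$\big(f(\beta\gamma)\big)_{\beta,\gamma}$, whose rows and columns are indexed by the
monomials.

\begin{defn}
A finite set of monomials is a \emph{Borel set} if it is closed under passing to divisors
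and under \emph{lowering}, i.e.\ replacing a factor $y_j$ by $y_i$ with $i<j$.
\end{defn}

We use the theorem of Galligo on generic initial ideals
\cite[Theorems 15.18, 15.20 and 15.23]{E}: after a general linear change of coordinates,
the initial ideal of a homogeneous ideal over $\CC$ is closed under replacing a variable
by one that is larger in the monomial order.

\begin{lem}\label{borel}
If $X$ has order at most $d$, there are a point $p\in X_0$, local coordinates at $p$, and
a Borel set $B$ of $N$ monomials of degree at most $d$ with the following property. Every
$F\in W$ equals $f|_L$ for a functional $f$ that is a linear combination of the
coefficients of the monomials in $B$.
\end{lem}

\begin{proof}
Let $L_j(p)\subset L$ consist of the sections that vanish to order at least $j$ at $p$.
Choose $p$ general. Then $L_{d+1}(p)=0$, and the spaces $L_j$ form vector bundles near
$p$. Let $Q_j\cong L_j(p)/L_{j+1}(p)$ be the space of terms of degree $j$ of the sections
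in $L_j(p)$. The dimensions of the $Q_j$ add up to $N$.

The partial derivatives of a form $P\in Q_j$ lie in $Q_{j-1}$. This is a classical
property of fundamental forms, cf.\ \cite{GH}, and we recall the argument. Extend a
section with leading form $P$ to a holomorphic family $s_u\in L_j(u)$, for $u$ near
$p=0$. Then $s_u(y)=P_u(y-u)+O(|y-u|^{j+1})$, where $P_u$ is a form of degree $j$ and
$P_0=P$. The derivative of $s_u$ with respect to $u_i$ at $u=0$ belongs to $L$, and it
equals $-\partial P/\partial y_i+O(|y|^j)$.

Make a general linear change of coordinates. Let $B$ be the set of initial monomials of
the nonzero forms in $Q_0,\dots,Q_d$, for the lexicographic order with $y_1>\dots>y_n$.
Then $|B|=N$. Galligo's theorem, applied to the ideal generated by each $Q_j$, shows that
$B$ is closed under lowering. If $y_i$ divides the initial monomial $\alpha$ of $P$, then
$\alpha/y_i$ is the initial monomial of $\partial P/\partial y_i$. So $B$ is a Borel set.

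Every nonzero section in $L$ has a nonzero coefficient at some monomial of $B$. These $N$
coefficients therefore restrict to a basis of $L^*=W$.
\end{proof}

The Hankel matrix of such an $f$ has nonzero entries only where $\beta\gamma\in B$. When
$d$ is small, its rank is easily estimated.

\begin{prop}\label{explicit}
If $X$ has order at most $d$ and $\ell=\lceil\log_2N\rceil$, then for every $F\in W$
\[
cr_X(F)\leq\left(8^d\,(d+1)\binom{d+\ell}{d}\,N\right)^{1/2}.
\]
\end{prop}

\begin{proof}
Take $B$ and $f$ as in Lemma~\ref{borel}. If $y_i$ occurs in $B$, then
$1,y_1,\dots,y_i\in B$, so $i<2^\ell$. The \emph{type} of a monomial is
$\tau=(\tau_0,\dots,\tau_{\ell-1})$, where $\tau_l$ is its degree in the variables $y_i$
with $2^l\leq i<2^{l+1}$. There are at most
$M_\tau=\prod_l\binom{2^l+\tau_l-1}{\tau_l}$ monomials of type $\tau$.

If the type $\tau$ occurs in $B$, then $B$ contains $M_{\tau'}$ monomials of type
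$\tau'=(\tau_1,\dots,\tau_{\ell-1},0)$. We have $M_\tau\leq2^dM_{\tau'}$, and at most
$d+1$ types $\tau$ give the same $\tau'$. Hence $\sum M_\tau\leq(d+1)2^dN$, where the sum
runs over the at most $\binom{d+\ell}{d}$ types that occur in $B$.

The block of the Hankel matrix with rows of type $\sigma$ and columns of type
$\tau-\sigma$ has rank at most $(M_\sigma M_{\tau-\sigma})^{1/2}$, and
$M_\sigma M_{\tau-\sigma}\leq M_\tau\prod_l\binom{\tau_l}{\sigma_l}$. So the rank of the
whole matrix is at most $2^d\sum M_\tau^{1/2}$. The Cauchy--Schwarz inequality completes
the proof.
\end{proof}

For fixed $d$ this is $\sqrt N$ up to a power of $\log N$. To find the correct dependence
on $d$ we have to count more carefully.

\section{Counting monomials}\label{counting}

For real $x,y\geq0$ let
\[
\Phi(x,y)=(x+y)\log(x+y)-x\log x-y\log y .
\]
This function is symmetric, concave, increasing in each variable and homogeneous of
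degree one, and $\partial\Phi/\partial x=\log(1+y/x)$. Its exponential is a continuous
substitute for a binomial coefficient. For positive integers $a,b$ one has
$e^{\Phi(a,b)}/\sqrt{8\min(a,b)}\leq\binom{a+b}{a}\leq e^{\Phi(a,b)}$, by
\cite[Chapter 10, Lemma 7]{MS}. Since $\binom{a+b}{a}\geq2^{\min(a,b)}$, this gives
\begin{equation}\label{stirling}
\Lambda\leq\Phi(a,b)\leq\Lambda+\tfrac12\log(12\Lambda),
\qquad\text{where }\Lambda=\log\binom{a+b}{a}.
\end{equation}
Differentiation with respect to $y$ shows that
\begin{equation}\label{half}
2\Phi(x,y/2)-\Phi(x,y)=\int_0^y\log\frac{2x+u}{x+u}\,du ,
\end{equation}
and this lies between $0$ and $y\log2$.

Fix $0<\eps\leq1$. From now on $C$ denotes a positive constant that depends only on
$\eps$ and may change from line to line. In particular it does not depend on $n$. Choose
an integer $q\geq2/\eps$ such that $\frac12\log(12\Lambda)\leq\eps\Lambda$ for all
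$\Lambda\geq\log q$. Divide the positive integers into consecutive intervals: first $q^2$
singletons, and then intervals $I_1,I_2,\dots$ of lengths
\[
b_1=q,\qquad b_{l+1}=b_l+\lfloor b_l/q\rfloor .
\]
Thus $1+\frac1{2q}\leq b_{l+1}/b_l\leq1+\eps$. The nonempty intersections of all these
intervals with $\{1,\dots,n\}$ are called \emph{blocks}. For a monomial $\alpha$ and a
block $I$, let $\alpha_I$ be the degree of $\alpha$ in the variables indexed by $I$. Put
\[
E(\alpha)=\sum_I\Phi(|I|,\alpha_I),\qquad E'(\alpha)=\sum_I\Phi(|I|,\alpha_I/2).
\]
The next lemma says that few monomials have small $E$, and that all the monomials of a
small Borel set are among them.

\begin{lem}\label{count}
\emph{(a)} For every $s\geq0$, at most $Ce^{(1+\eps)s}$ monomials satisfy
$E(\alpha)\leq s$.

\emph{(b)} If $B$ is a Borel set and $\alpha\in B$, then
$E(\alpha)\leq(1+4\eps)\log|B|+C$.
\end{lem}

\begin{proof}
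(a) It suffices to show that $\sum_\alpha e^{-(1+\eps)E(\alpha)}\leq C$. This sum equals
$\prod_I(1+\sigma(|I|))$, where
\[
\sigma(b)=\sum_{a\geq1}\binom{a+b-1}{a}e^{-(1+\eps)\Phi(b,a)}
\leq\sum_{a\geq1}\frac{b}{a+b}\binom{a+b}{a}^{-\eps}.
\]
The terms on the right are at most $b(a+1)^{-1-\eps}$, so $\sigma(b)$ is finite. Let
$c=\lceil4/\eps\rceil$. For $b\geq c$ the binomial coefficient $\binom{a+b}{a}$ is at
least $b$ and at least $a^c/c!$. Therefore
\[
\sigma(b)\leq b^{-\eps/2}\sum_{a\geq1}(a^c/c!)^{-\eps/2},
\]
and the last series converges. Hence $\sigma(b)\leq Cb^{-\eps/2}$ for all $b$. Apart from
the $q^2$ singletons and the last block, the lengths of the blocks grow geometrically, so
$\sum_I\sigma(|I|)\leq C$.

(b) Let $e_i$ be the exponent of $y_i$ in $\alpha$, and let $a_l$ be the degree of
$\alpha$ in the variables indexed by $I_l$. Choose a divisor of
$\prod_{i\leq q^2}y_i^{e_i}$ and, for each $l\geq2$, a monomial of degree at most $a_l$
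in the variables indexed by $I_{l-1}$. Their product arises from $\alpha$ by division and
lowering, so it lies in $B$. Thus
\[
\sum_{i\leq q^2}\log(e_i+1)+\sum_{l\geq2}\log\binom{b_{l-1}+a_l}{a_l}\leq\log|B|.
\]
Now $\Phi(1,e)\leq\log(e+1)+1$. For $l\geq2$, homogeneity, \eqref{stirling} and the
choice of $q$ give
\[
\Phi(b_l,a_l)\leq(1+\eps)\Phi(b_{l-1},a_l)\leq(1+\eps)^2\log\binom{b_{l-1}+a_l}{a_l}.
\]
So the blocks other than $I_1$ contribute at most $(1+3\eps)\log|B|+q^2$ to $E(\alpha)$.

Finally, $B$ contains all monomials of degree at most $a_1$ in the first $q^2$ variables.
Hence $(a_1+1)^{q^2}\leq(q^2)!\,|B|$, and
\[
\Phi(q,a_1)\leq q\,\Phi(1,a_1)\leq q\log(a_1+1)+q\leq\eps\log|B|+C. \qedhere
\]
\end{proof}

\begin{lem}\label{product}
For all monomials $\beta$ and $\gamma$ we have $E(\beta)+E(\gamma)\leq2E'(\beta\gamma)$.
If $|\beta_I-\gamma_I|\leq1$ for every block $I$, then also
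\[
2E'(\beta\gamma)\leq(1+\eps)\big(E(\beta)+E(\gamma)\big)+C.
\]
\end{lem}

\begin{proof}
The first inequality is the concavity of $\Phi$. For the second, only the blocks with
$\{\beta_I,\gamma_I\}=\{a,a+1\}$ for some $a$ matter. Let $b=|I|$. The function
$\Phi(b,y)+y\log y$ is convex in $y$, so
\[
2\Phi(b,a+\tfrac12)-\Phi(b,a)-\Phi(b,a+1)
\leq a\log\frac{a}{a+\frac12}+(a+1)\log\frac{a+1}{a+\frac12}\leq\frac1{2a+1}\leq1 .
\]
Such a block contributes at least $\Phi(b,1)\geq\log b$ to $E(\beta)+E(\gamma)$. At most
$C$ blocks have $\log b<1/\eps$, and the claim follows.
\end{proof}

The extremal role of the Veronese varieties comes from the following comparison of $E$
and $E'$. The extreme cases are the monomials whose degree is spread evenly over the
variables involved.

\begin{lem}\label{jensen}
\emph{(a)} Let $t,d>0$ and $\lambda\geq1$. If $\deg\alpha\leq d$ and
$E(\alpha)\leq\lambda\Phi(t,d)$, then $E'(\alpha)\leq\lambda\Phi(t,d/2)$.

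\emph{(b)} Define $H$ on $[0,\infty)$ by $H(\Phi(n,y/2))=\Phi(n,y)$. The derivative of
$H$ lies between $1$ and $2$, and $E(\alpha)\leq H(E'(\alpha))$ for every monomial
$\alpha$.
\end{lem}

\begin{proof}
For $z>0$ let $\rho(z)=\log(1+z)/\log(1+2z)$. The numerator and the denominator vanish at
$0$, and the quotient $(1+2z)/(2+2z)$ of their derivatives increases from $1/2$ to $1$.
So $\rho$ is increasing, with values between $1/2$ and $1$.

(a) Define $g$ on $[0,\infty)$ by $g(\Phi(x,1))=\Phi(x,1/2)$. Its derivative at
$\Phi(x,1)$ is $\rho(1/(2x))$. Hence $g$ is increasing and concave, and $g(0)=0$. By
homogeneity, $\Phi(b,a/2)=a\,g(\Phi(b,a)/a)$ for $a>0$. Apply Jensen's inequality with
the weights $\alpha_I/d$, and with the remaining weight at $0$. It gives
\[
E'(\alpha)\leq d\,g\big(E(\alpha)/d\big)\leq d\,g\big(\lambda\Phi(t,d)/d\big)
\leq\lambda d\,g\big(\Phi(t,d)/d\big)=\lambda\Phi(t,d/2).
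\]

(b) The derivative of $H$ at $\Phi(n,y/2)$ is $2\rho(n/y)$. It lies between $1$ and $2$
and decreases, so $H$ is concave. By homogeneity,
$\Phi(b,a)=\frac bnH\big(\frac nb\Phi(b,a/2)\big)$. Now apply Jensen's inequality with
the weights $|I|/n$.
\end{proof}

\section{Bounds for the cactus rank}\label{bounds}

\begin{thm}\label{upper}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. Let
$X\subset\PP(W)$ be an irreducible nondegenerate variety of order at most $d$, let
$N=\dim W\geq2$, and let $t>0$ be the real number with $\Phi(t,d)=\log N$. Then every
$F\in W$ has a local apolar subscheme of length at most
\[
C_\eps\exp\big((1+\eps)\,\Phi(t,d/2)\big).
\]
In particular, for a suitable choice of $C_\eps$,
\[
cr_X(F)\leq C_\eps\,2^{d/2}N^{1/2+\eps}
\qquad\text{and}\qquad
cr_X(F)\leq C_\eps\binom{t_0+\lceil d/2\rceil}{t_0}^{1+\eps}
\]
for every integer $t_0$ with $N\leq\binom{t_0+d}{d}$.
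\end{thm}

\begin{proof}
Take $B$ and $f$ as in Lemma~\ref{borel}, so that $\Gamma(f)$ is apolar to $F$. Let
$\alpha\in B$. By Lemma~\ref{count}(b) we have $E(\alpha)\leq\lambda\Phi(t,d)$ with
$\lambda=1+4\eps+C/\log N$. Since $\Phi(t,d/2)\leq\log N$, Lemma~\ref{jensen}(a) gives
\[
E'(\alpha)\leq s:=(1+4\eps)\,\Phi(t,d/2)+C .
\]
If $f(\beta\gamma)\neq0$, then $\beta\gamma\in B$. By Lemma~\ref{product}, either
$E(\beta)\leq s$ or $E(\gamma)\leq s$. So the nonzero entries of the Hankel matrix are
covered by the rows and the columns indexed by the monomials with $E\leq s$. By
Lemma~\ref{count}(a), its rank is at most $2Ce^{(1+\eps)s}$. This is the first assertion,
after a change of $\eps$.

By \eqref{half} we have $\Phi(t,d/2)\leq\frac12\log N+\frac d2\log2$, and together with
$\Phi(t,d/2)\leq\log N$ this gives the second assertion. For the last one,
\eqref{stirling} shows that $t\leq t_0$ and that
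\[
\Phi(t_0,\lceil d/2\rceil)\leq(1+\eps)\log\binom{t_0+\lceil d/2\rceil}{t_0}+C. \qedhere
\]
\end{proof}

\begin{rmk}
The middle catalecticant shows that a general form of even degree $d$ in $t_0+1$
variables has cactus rank at least $\binom{t_0+d/2}{t_0}$. So the last bound is optimal,
up to $\eps$, for all $t_0$ and all even $d$. Some hypothesis on the order is necessary,
since the generic cactus rank for the rational normal curve in $\PP^{N-1}$ is
$\lceil N/2\rceil$.
\end{rmk}

\begin{rmk}\label{systems}
We have not used that $L$ defines an embedding. Let $L$ be any $N$-dimensional space of
sections of a line bundle on a smooth irreducible variety, and suppose that at some point
no nonzero section in $L$ vanishes to order greater than $d$. Then every functional on
$L$ equals $f|_L$ for some $f$ such that the length of $\Gamma(f)$ satisfies the bounds
of Proposition~\ref{explicit} and Theorem~\ref{upper}.
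\end{rmk}

We turn to the lower bound. Let $P_r\subset(R/\mm^r)^*$ be the closed set of functionals
$f$ for which $\Gamma(f)$ has length at most $r$. The ideals $J_a$ in the next proof are,
up to indexing, those of Iarrobino's filtration of the associated graded algebra
\cite{I}. The use of their squares follows the description of tangent spaces in
\cite{IK}. The principle that a coefficient at a product of two initial monomials is
determined by other coefficients is also familiar from the decoding method of \cite{FR}.

\begin{lem}\label{tangent}
The dimension of $P_r$ is at most the number of monomials $\alpha$ with the following
property: there is a Borel set $B$ with $|B|\leq r$ that contains at least one factor of
every factorisation of $\alpha$ into two monomials.
\end{lem}

\begin{proof}
Stratify $P_r$ by the ranks of the pairings $(g,h)\mapsto f(gh)$ on $\mm^i\times\mm^j$,
for $0\leq i,j\leq r$. It suffices to bound the tangent space $T$ to a stratum at a point
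$f$. A tangent vector to a family of pairings of constant rank pairs the left kernel with
the right kernel to zero. So for $\dot f\in T$, $g\in\mm^i$ and $h\in\mm^j$,
\begin{equation}\label{kernel}
f(g\,\mm^j)=0\ \text{ and }\ f(h\,\mm^i)=0\quad\Longrightarrow\quad\dot f(gh)=0 .
\end{equation}

Let $S=\CC[y_1,\dots,y_n]$ and $0\leq a<r$. Define a graded subspace $J_a\subset S$ as
follows. Its part of degree $i$ consists of the terms of degree $i$ of those $g\in\mm^i$
that satisfy $f(g\,\mm^{a-i})=0$, where $\mm^j=R$ for $j\leq0$. Then $J_a$ is an ideal.
It contains the leading forms of all elements of $f^\perp$, so its colength is at most
$r$.

Let $T_a\subset T$ consist of the vectors that vanish on $\mm^{a+1}$. Then $T_{-1}=0$ and
$T_{r-1}=T$. By \eqref{kernel} with $i+j=a$, each $\dot f\in T_a$ vanishes on
$(J_a^2)_a$. Hence
\[
\dim T_a/T_{a-1}\leq\dim(S/J_a^2)_a .
\]
Let $K_a$ be the generic initial ideal of $J_a$ for a monomial order with
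$y_n>\dots>y_1$. The monomials outside $K_a$ form a Borel set with at most $r$ elements.
In general coordinates the initial ideal of $J_a^2$ contains $K_a^2$. So
$\dim(S/J_a^2)_a$ is at most the number of monomials of degree $a$ outside $K_a^2$, and
these have the stated property. Now sum over $a$.
\end{proof}

\begin{thm}\label{lower}
For every $\eps>0$ there is a constant $c_\eps>0$ with the following property. Let
$X\subset\PP(W)$ be an irreducible nondegenerate variety of dimension $n\geq1$, let
$N=\dim W$, and let $\delta>0$ be the real number with $\Phi(n,\delta)=\log(N/n)$. Then a
general $F\in W$ satisfies
\[
cr_X(F)\geq c_\eps\exp\big((1-\eps)\,\Phi(n,\delta/2)\big).
\]
In particular, $cr_X(F)\geq c_\eps(N/n)^{1/2-\eps}$.
\end{thm}

\begin{proof}
Let $\alpha\neq1$ and $B$ be as in Lemma~\ref{tangent}. Write
$\alpha=y_{i_1}\cdots y_{i_a}$ with $i_1\geq\dots\geq i_a$, and put
\[
\beta=y_{i_2}y_{i_4}\cdots,\qquad\gamma=y_{i_3}y_{i_5}\cdots .
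\]
Either $y_{i_1}\gamma$ or $\beta$ lies in $B$. Now $\beta$ arises from $y_{i_1}\gamma$ by
division and lowering, and $\gamma$ arises from $\beta$ in the same way. So both $\beta$
and $\gamma$ lie in $B$. Their indices alternate and the blocks are intervals, so
$|\beta_I-\gamma_I|\leq1$ for every block. By Lemmas~\ref{count}(b) and~\ref{product},
\[
E'(\beta\gamma)\leq s(r):=(1+\eps)(1+4\eps)\log r+C_1
\]
for a constant $C_1\geq0$ that depends only on $\eps$. Thus $E(\beta\gamma)\leq H(s(r))$
by Lemma~\ref{jensen}(b). There are $n$ choices for $i_1$, so Lemmas~\ref{count}(a)
and~\ref{tangent} give
\begin{equation}\label{dimension}
n+\dim P_r\leq Cn\,e^{(1+\eps)H(s(r))}.
\end{equation}

Cover $X_0$ by finitely many open sets $U$, each with \'etale coordinates and a
trivialisation of $\mathcal O_X(1)$. Taylor expansion defines morphisms
$U\times P_r\to W$, $(p,f)\mapsto f|_L$. Their images contain the span of every local
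subscheme of $X_0$ of length $r$. The span of any finite scheme is the sum of the spans
of its local components. Hence the vectors of cactus rank at most $r$ lie in finitely
many constructible sets, each of dimension at most $\sum_i(n+\dim P_{r_i})$ for some
positive integers $r_i$ with $\sum r_i\leq r$.

The derivative of $H$ is at least $1$, so $H(s(r_i))\leq H(s(r))-\log(r/r_i)$. By
\eqref{dimension}, each of these sets has dimension at most $Cn\,e^{(1+\eps)H(s(r))}$.

Let $r$ be the least integer for which the vectors of cactus rank at most $r$ are dense
in $W$. A general $F$ has $cr_X(F)\geq r$. With $s_0=\Phi(n,\delta/2)$ we have shown that
\[
H(s_0)=\log(N/n)\leq(1+\eps)H(s(r))+C .
\]
If $s(r)<s_0$, it follows that
\[
s_0-s(r)\leq H(s_0)-H(s(r))\leq\eps H(s_0)+C\leq2\eps s_0+C .
\]
So in any case $s(r)\geq(1-2\eps)s_0-C$. This is the first assertion, after a change of
$\eps$. The second holds because $\frac12\log(N/n)\leq s_0\leq\log(N/n)$, by
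\eqref{half}.
\end{proof}

\begin{cor}\label{exponent}
In any sequence of varieties with $N\to\infty$, of order $o(\log N)$ and of dimension
$N^{o(1)}$, the cactus rank of a general vector and the maximal cactus rank are both
$N^{1/2+o(1)}$.
\end{cor}

\begin{question}
For fixed $d$, is the cactus rank $O(\sqrt N)$ uniformly over all varieties of order at
most $d$? Or is a logarithmic factor, as in Proposition~\ref{explicit}, necessary?
\end{question}

\section{Rank methods and tensors}\label{tensors}

Let $M$ be a matrix of linear forms on $W$ that has rank at most $k$ at every point of
$X$. The border rank of $F$ is at least $\operatorname{rk}M(F)/k$, and a lower bound of
this kind is called a \emph{linear rank method}. Flattenings, Koszul and Young
flattenings, and shifted partial derivatives are examples. By \cite[Theorem 1.3]{Bu} we
have $\operatorname{rk}M(F)\leq kr$ whenever $F$ lies in the span of a subscheme of $X_0$
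of length $r$. Theorem~\ref{upper} therefore has the following consequence.

\begin{cor}\label{barrier}
Let $X$ be parametrised by polynomials of degree at most $d$, in any number of variables,
and let its span have dimension $N$. Then no linear rank method proves a lower bound
greater than $C_\eps2^{d/2}N^{1/2+\eps}$ for the rank or the border rank with respect to
$X$.
\end{cor}

Barvinok \cite{Ba} and Pataki \cite{P} showed that if $N$ linear equations have a
positive semidefinite solution, then they have one of rank at most $\sqrt{2N}$. For
complex forms of any degree there is an analogue in terms of the cactus rank.

\begin{cor}\label{equations}
Suppose that a system of $N$ affine linear equations in the coefficients of a form of
degree $d$ has a solution. Then it has a solution of cactus rank at most
$C_\eps2^{d/2}N^{1/2+\eps}$, whatever the number of variables. The same holds for tensors
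with $d$ factors. In particular, this number bounds the ranks of all catalecticants, or
of all flattenings, of one solution simultaneously.
\end{cor}

\begin{proof}
The linear parts of the equations span a space $L$ of at most $N$ independent sections on
the Veronese or Segre variety, and this variety has order at most $d$. If $\dim L\leq1$
there is a solution of rank at most one. Otherwise, a solution defines a functional on
$L$, which we write as $f|_L$ by Remark~\ref{systems}. The restriction of $f$ to the
space of all hyperplane sections is again a solution, and $\Gamma(f)$ is apolar to it.
\end{proof}

For $(\CC^m)^{\otimes k}$, the count of monomials in \cite{EGOW} gives the barrier
$2^km^{\lfloor k/2\rfloor}$. This grows with $k$ at the rate $\sqrt{4m}$, and for
$m\leq4$ it gives no exponential saving over the dimension $m^k$. Flattenings bound the
generic cactus rank from below at the rate $\sqrt m$. The truth lies strictly between
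these two rates. For $m\geq2$ define $\eta,\tau>0$ by
\[
\Phi(m-1,\eta)=\log m=\Phi(\tau,1),
\]
and put $a_m=\exp\Phi(m-1,\eta/2)$ and $A_m=\exp\Phi(\tau,1/2)$.

\begin{thm}\label{segre}
Let $m\geq2$, and let $r_k$ be the cactus rank of a general tensor in
$(\CC^m)^{\otimes k}$. Then
\[
\sqrt m<a_m\leq\liminf_{k\to\infty}r_k^{1/k}\leq\limsup_{k\to\infty}r_k^{1/k}
\leq A_m<\sqrt{2m},
\]
and $a_m/\sqrt{2m}\to1$ as $m\to\infty$.
\end{thm}

\begin{proof}
The Segre variety has $N=m^k$, dimension $n=k(m-1)$ and order at most $k$. By
homogeneity, $t=k\tau$ in Theorem~\ref{upper} and $\delta/k\to\eta$ in
Theorem~\ref{lower}. This gives the inner inequalities. The outer ones follow from
\eqref{half}, whose integrand lies strictly between $0$ and $\log2$ for $x,u>0$.

Since $\Phi(m-1,1)\geq\log m$, we have $\eta\leq1$. Moreover
$\Phi(m-1,y)=y\log m+O(1)$, uniformly for $0\leq y\leq1$. So $\eta\to1$ as $m\to\infty$,
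and by \eqref{half}
\[
\log\frac{a_m^2}{m}=\int_0^\eta\log\frac{2(m-1)+u}{m-1+u}\,du\longrightarrow\log2 .
\qedhere
\]
\end{proof}

\begin{exa}
For $m=2$ we find $\eta=\tau=0.2938\ldots$, so $a_2=1.55\ldots$ and $A_2=1.68\ldots$.
For large $k$, the cactus rank of a general tensor in $(\CC^2)^{\otimes k}$ therefore
lies between $1.55^k$ and $1.69^k$. Its flattenings have rank at most $2^{k/2}$, while
its border rank is at least $2^k/(k+1)$.
\end{exa}

\begin{exa}
The Grassmannian $G(k,2k)$ is parametrised by the minors of a $k\times k$ matrix, and the
spinor variety in $\PP^{2^{2k-1}-1}$ by the Pfaffians of a skew-symmetric $2k\times2k$
matrix. Both have order at most $k$, and $N\leq4^k=e^{\Phi(k,k)}$. By
Theorem~\ref{upper}, every vector has cactus rank at most
\[
e^{(1+o(1))\Phi(k,k/2)}=\big(\tfrac{3\sqrt3}{2}+o(1)\big)^k .
\]
This is less than $N^{0.69}$ for large $k$, while the generic border rank is
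$N^{1-o(1)}$.
\end{exa}

When the order is proportional to $\log N$, as in these examples, Theorems~\ref{upper}
and~\ref{lower} leave a gap in the exponent. The first case to decide is the following.

\begin{question}
Does $r_k^{1/k}$ converge for $m=2$, and what is its limit?
\end{question}

\end{document}
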